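\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title[Weak and quenched invariance principles]{Weak and quenched invariance
principles for a random rectangular grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barlow, Burdzy and Tim\'ar found an ergodic conductance environment on $\Z^2$
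whose random walk obeys the weak invariance principle but not the quenched
one. We give a short proof of their theorem, with a different environment
that is defined by one formula from two i.i.d.\ sequences. The two invariance
principles then reflect the weak and the strong law of large numbers, of
which only the first holds for these sequences.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of \cite{BBT2}, which
separates the weak and quenched invariance principles for the random
conductance model. Apart from textbook facts, the only result we rely on is
the martingale functional central limit theorem. We first fix the notation,
which is that of \cite{BBT1,BBT2}.

Write $E_2$ for the set of nearest neighbor edges of $\Z^2$. An
\emph{environment} is a family $\{\mu_e\}_{e\in E_2}$ of positive random
variables on a probability space $(\Omega,\mathcal F,\bP)$. It is
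\emph{symmetric} if every symmetry of the lattice preserves its law. Given
$\om\in\Omega$, the variable speed random walk $X$ is the Markov chain with
generator
\[
\calL f(x)=\sum_{y\sim x}\mu_{xy}\,(f(y)-f(x)).
\]
Its law and expectation when started at $x$ are $P^x_\om$ and $E^x_\om$. We
put $X^\eps_t=\eps X_{t/\eps^2}$, and use the same notation for other walks.
The spaces $\calD_T=D([0,T],\R^2)$ and $\calD_\infty=D([0,\infty),\R^2)$
carry the Skorokhod topology, and $W$ is standard planar Brownian motion.

\begin{definition}
Let $\Sigma$ be a constant matrix, and consider the statement
\begin{equation}\label{e:conv}
E^0_\om F(X^\eps)\to E\,F(\Sigma W)\qquad\text{as }\eps\to0 .
\end{equation}
The \emph{quenched functional CLT} (QFCLT) with limit $\Sigma W$ is the
assertion that \eqref{e:conv} holds $\bP$-a.s., for each $T>0$ and each
bounded continuous $F:\calD_T\to\R$. The \emph{weak functional CLT} (WFCLT)
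is the same assertion with convergence in $\bP$-probability.
\end{definition}

The WFCLT implies the annealed invariance principle, by bounded convergence.
For stationary ergodic environments, the WFCLT holds when $\bE\mu_e<\infty$
\cite{DFGW}, and in the plane the QFCLT holds when also
$\bE\mu_e^{-1}<\infty$ \cite{Bi}. Barlow, Burdzy and Tim\'ar showed that the
two principles can differ once these moments are replaced by moments of a
given order $p<1$. In \cite{BBT1} they obtained the WFCLT along a sequence
$\eps_n\to0$, and in \cite{BBT2} they obtained the full limit; see also
\cite{BBT3}. We prove their theorem in the following form, in which one
environment serves for all $p$.

\begin{theorem}\label{T:main}
There is a symmetric, stationary and ergodic environment on $\Z^2$, with
$\bE(\mu_e^p\vee\mu_e^{-p})<\infty$ for all $0<p<1$, in which $X$ a.s.\ does
not explode and\\
(a) the WFCLT holds with limit $W$;\\
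(b) there is no $\Sigma$ for which the QFCLT holds with limit $\Sigma W$.
\end{theorem}

The environment of \cite{BBT1,BBT2} is a hierarchy of obstacles, with
conductances tuned scale by scale. Its analysis uses heat kernel bounds, a
Harnack inequality and a decomposition of the path into excursions. We keep
two ideas from that work: large conductances can offset small ones, and
obstacles which are unlikely to be near the origin at any given scale can
still be near it at infinitely many scales. We realize both with a
rectangular grid whose spacings are i.i.d.\ with tail $1/t$. Harmonic
coordinates are then partial sums of the spacings. These sums, divided by
$n\log n$, tend to $1$ in probability but not almost surely. The first fact,
in a quantitative form and combined with one variance bound, gives (a). The
second, combined with gambler's ruin, gives (b).

The ingredients have well known sources. Our conductances are the usual
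weights of an orthodiagonal map; see \cite{GJN}. The numerators in
\eqref{e:mu} alone give an environment of the layered type studied in
\cite{DF,DE}. A logarithmic normalization caused by tails of order $1/t$
appears for i.i.d.\ conductances in \cite{BZ}. The use of harmonic coordinates
is standard \cite{Ko,Bi}, as is periodization \cite{La}, and
Lemma~\ref{L:var} is an instance of the $H_{-1}$ bound of Kipnis and Varadhan
\cite{KV}. Lemmas~\ref{L:weak} and~\ref{L:strong} are versions of Feller's
weak law \cite[Section VII.7]{Fe} and of a theorem of Chow and Robbins
\cite{CR}. All the lemmas are proved below.

\section{Description of the environment}

Let $\xi_i,\eta_j$, for $i,j\in\Z$, be independent random variables with
\[
\bP(\xi_i>t)=\bP(\eta_j>t)=1/t,\qquad t\ge1 .
\]
Put $a_i=(\xi_{i-1}+\xi_i)/2$ and $b_j=(\eta_{j-1}+\eta_j)/2$. All these
variables are at least $1$. The environment is
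\begin{equation}\label{e:mu}
\mu_{(i,j),(i+1,j)}=\frac{b_j}{2\xi_i},\qquad
\mu_{(i,j),(i,j+1)}=\frac{a_i}{2\eta_j}.
\end{equation}
Thus a large value of $\xi_i$ obstructs horizontal motion between columns $i$
and $i+1$, and speeds up vertical motion along those columns.

\begin{lemma}\label{L:env}
The environment \eqref{e:mu} is symmetric, stationary and ergodic, and
$\bE(\mu_e^p\vee\mu_e^{-p})<\infty$ for $0<p<1$.
\end{lemma}

\begin{proof}
Translating the lattice shifts the two sequences. The reflection
$(i,j)\mapsto(-i,j)$ replaces $\xi_i$ by $\xi_{-i-1}$, and the reflection
$(i,j)\mapsto(j,i)$ exchanges $\xi$ and $\eta$. These maps generate the
symmetries of $\Z^2$, and each preserves the law of $(\xi,\eta)$. Translation
by $(1,1)$ is the shift of the i.i.d.\ sequence $(\xi_i,\eta_i)$, so it is
ergodic by itself. For the first edge in \eqref{e:mu} we have
$\mu_e\vee\mu_e^{-1}\le b_j+2\xi_i$, which has finite moments of all orders
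$p\in(0,1)$. Vertical edges follow by symmetry.
\end{proof}

Define $A,B:\Z\to\R$ by $A(0)=B(0)=0$, $A(i+1)-A(i)=\xi_i$ and
$B(j+1)-B(j)=\eta_j$. Set
\[
\Phi_1(i,j)=A(i),\qquad \Phi_2(i,j)=B(j),\qquad v(i,j)=a_ib_j .
\]
The map $(\Phi_1,\Phi_2)$ draws $\Z^2$ as a rectangular grid. In this drawing
$\mu_e$ is half the ratio of the length of the dual edge to that of $e$, and
$v(x)$ is the area of the dual face at $x$. These definitions, and the next
lemma, make sense for any sequences $\xi,\eta\ge1$.

\begin{lemma}\label{L:mart}
If $X$ does not explode, then for $r=1,2$ the processes
\[
\Phi_r(X_t),\qquad \Phi_r(X_t)^2-\int_0^tv(X_s)\,ds,\qquad
\Phi_1(X_t)\Phi_2(X_t)
\]
are local martingales.
\end{lemma}

\begin{proof}
By \eqref{e:mu}, $\calL\Phi_1(i,j)=b_j/2-b_j/2=0$, and therefore
\[
\calL(\Phi_1^2)(i,j)=\frac{b_j}{2\xi_i}\,\xi_i^2
+\frac{b_j}{2\xi_{i-1}}\,\xi_{i-1}^2=v(i,j).
\]
In the same way $\calL\Phi_2=0$ and $\calL(\Phi_2^2)=v$. No jump changes both
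$\Phi_1$ and $\Phi_2$, so $\calL(\Phi_1\Phi_2)=0$. Now apply Dynkin's formula
up to the exit times from finite boxes.
\end{proof}

\section{Preliminary results}

We will use the martingale functional CLT in the following form, a special
case of \cite[Theorem 7.1.4]{EK}.

\begin{theorem}\label{T:mclt}
Let $M^n$ be c\`adl\`ag local martingales in $\R^2$, started at $0$, with
jumps bounded by constants $\delta_n\to0$. Suppose that the matrix of
predictable covariations $\langle M^n\rangle_t$ is continuous in $t$ and
converges in probability to $t$ times the identity, for each $t\ge0$. Then
$M^n$ converges in law to $W$ in $\calD_\infty$.
\end{theorem}

The next two lemmas concern the sums $A(n)=\xi_0+\dots+\xi_{n-1}$.

\begin{lemma}\label{L:weak}
For $n\ge1$ and $K\ge1$,
\[
\bP\Big(\max_{1\le k\le n}|A(k)-k(1+\log K)|>K\Big)\le\frac{3n}{K}.
\]
In particular, $A(n)/(n\log n)\to1$ in probability.
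\end{lemma}

\begin{proof}
The probability that one of $\xi_0,\dots,\xi_{n-1}$ exceeds $K$ is at most
$n/K$. The variables $\xi_i\wedge K$ have mean $1+\log K$ and second moment
$2K-1$. By Kolmogorov's inequality, their first $n$ centered partial sums all
lie in $[-K,K]$ except with probability at most $2nK/K^2$. This proves the
bound. For the last assertion take $K=n\sqrt{\log n}$.
\end{proof}

\begin{lemma}\label{L:strong}
The event $\{A(n)/|A(-n)|\to1\}$ has probability $0$.
\end{lemma}

\begin{proof}
Suppose not. The sequences $(A(n))_{n\ge1}$ and $(A(-n))_{n\ge1}$ are
independent, so Fubini's theorem gives constants $c_n>0$ for which
$H=\{A(n)/c_n\to1\}$ has positive probability. For any $\delta>0$ and all
large $n$, the event $\{|A(n)/c_n-1|<\delta\}$ has probability at least
$\bP(H)/2$, so by Lemma~\ref{L:weak} it intersects
$\{|A(n)/(n\log n)-1|<\delta\}$. Hence $c_n/(n\log n)\to1$. On $H$ we
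therefore have
\[
\frac{\xi_n}{n\log n}=\frac{A(n+1)-A(n)}{n\log n}\to0 .
\]
But $\sum_{n\ge2}1/(n\log n)=\infty$, so by the second Borel--Cantelli lemma
$\xi_n>n\log n$ infinitely often, a.s. This is a contradiction.
\end{proof}

\section{Estimates on the periodized walk}

Let $\eps$ be so small that $h=h(\eps):=(\log(1/\eps))^{1/8}\ge2$, and put
$N=\lceil h/\eps\rceil$. Let $\wt\xi$ and $\wt\eta$ be the $2N$-periodic
sequences that agree with $\xi$ and $\eta$ on $\{-N,\dots,N-1\}$, and let
$m_1$ and $m_2$ be their averages over a period. A tilde marks any object
built from $(\wt\xi,\wt\eta)$ in place of $(\xi,\eta)$; such objects depend
on $\eps$. The walk $\wt X$ has bounded rates, so it does not explode. Define
\[
M^\eps_t=\eps\bigg(\frac{\wt\Phi_1(\wt X_{t/\eps^2})}{m_1},\
\frac{\wt\Phi_2(\wt X_{t/\eps^2})}{m_2}\bigg),\qquad
\tau^\eps_t=\frac{\eps^2}{m_1m_2}\int_0^{t/\eps^2}\wt v(\wt X_s)\,ds .
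\]
By Lemma~\ref{L:mart}, $M^\eps$ is a local martingale under $P^0_\om$, with
\begin{equation}\label{e:qv}
\langle M^\eps\rangle_t=\tau^\eps_t
\begin{pmatrix} m_2/m_1&0\\0&m_1/m_2\end{pmatrix}.
\end{equation}
Part (a) of the theorem will follow from the next estimates.

\begin{proposition}\label{P:main}
There are an absolute constant $c$ and events $G_\eps\subset\Omega$, with
$\bP(G_\eps^c)\le c/h$, such that on $G_\eps$,
\begin{equation}\label{e:close}
|m_1/m_2-1|\le c/h,\qquad \sup_{t\ge0}|M^\eps_t-\wt X^\eps_t|\le c/h,
\end{equation}
and such that for all $t\ge0$,
\begin{equation}\label{e:clock}
\bE\big[\bone_{G_\eps}E^0_\om(\tau^\eps_t-t)^2\big]\le ct/h .
\end{equation}
\end{proposition}

We begin with a bound for a fixed periodic environment, and drop the tildes
while stating and proving it.

\begin{lemma}\label{L:var}
Let $\xi,\eta\ge1$ be $2N$-periodic sequences with averages $m_1,m_2$.
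Suppose that $|A(i)-m_1i|\le D$ and $|B(j)-m_2j|\le D$ for all $i,j\in\Z$.
If $X_0$ is uniform on $\{-N,\dots,N-1\}^2$, then for all $t\ge0$,
\[
E\Big(\int_0^tv(X_s)\,ds-m_1m_2t\Big)^2\le8tD^2m_1^2m_2 .
\]
\end{lemma}

\begin{proof}
We view $X$ on the torus $(\Z/2N\Z)^2$, where it is irreducible, stationary
and reversible. Let $\operatorname{Av}$ denote the average over points $(i,j)$
of the torus, let $(f,g)=\operatorname{Av}[fg]$, and let $\nabla_1,\nabla_2$
be the forward differences. The Dirichlet form is
\[
\calE(f)=(f,-\calL f)=\operatorname{Av}\Big[\frac{b_j}{2\xi_i}(\nabla_1f)^2
+\frac{a_i}{2\eta_j}(\nabla_2f)^2\Big].
\]
The functions
\[
\varphi(i)=\frac{A(i)+A(i+1)}2-m_1\Big(i+\frac12\Big),\qquad
\psi(j)=\frac{B(j)+B(j+1)}2-m_2\Big(j+\frac12\Big)
\]
are $2N$-periodic and bounded in absolute value by $D$. They satisfy
$\varphi(i)-\varphi(i-1)=a_i-m_1$ and $\psi(j)-\psi(j-1)=b_j-m_2$. Hence
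$u=v-m_1m_2$ can be written as
\[
u(i,j)=b_j\big(\varphi(i)-\varphi(i-1)\big)+m_1\big(\psi(j)-\psi(j-1)\big).
\]
Summation by parts gives, for every $f$ on the torus,
\[
(u,f)=-\operatorname{Av}\big[b_j\varphi(i)\nabla_1f+m_1\psi(j)\nabla_2f\big].
\]
By the Cauchy--Schwarz inequality, and since $a_i\ge1$ and $m_1\ge1$,
\begin{equation}\label{e:cs}
(u,f)^2\le2D^2\operatorname{Av}\Big[\xi_ib_j+m_1^2\,\frac{\eta_j}{a_i}\Big]\,
\calE(f)\le4D^2m_1^2m_2\,\calE(f).
\end{equation}
As $u$ has average $0$, the function $f=\int_0^\infty e^{s\calL}u\,ds$ is
well defined and solves $-\calL f=u$. For this $f$ we have $\calE(f)=(u,f)$,
so \eqref{e:cs} gives $(u,f)\le4D^2m_1^2m_2$. Finally,
$(u,e^{s\calL}u)\ge0$ because $\calL$ is self-adjoint, and so
\[
E\Big(\int_0^tu(X_s)\,ds\Big)^2=2\int_0^t(t-s)\,(u,e^{s\calL}u)\,ds
\le2t\,(u,f)\le8tD^2m_1^2m_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
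Put $K=Nh$ and $\ell=1+\log K$, so that $\eps K\le2h^2$ and $\ell\ge h^8$.
Let $G_\eps$ be the event that
\[
\Big|\sum_{i\in J}(\wt\xi_i-\ell)\Big|\le3K\quad\text{and}\quad
\Big|\sum_{j\in J}(\wt\eta_j-\ell)\Big|\le3K
\]
for every interval $J\subset\Z$ with at most $2N$ points. Each of these sums
is a signed combination of at most three sums over initial segments of
$\{-N,\dots,N-1\}$. Lemma~\ref{L:weak} with $n=2N$, applied to both
sequences, therefore gives $\bP(G_\eps^c)\le12N/K=12/h$.

Suppose that $G_\eps$ occurs. Taking $J$ to be a full period, we get
$|m_r-\ell|\le3K/(2N)=3h/2$ for $r=1,2$. Thus $m_r\ge h^8/2$ and
$|m_1/m_2-1|\le6h^{-7}$. The sum of $\wt\xi_i-m_1$ over a full period is $0$,
and over a shorter interval it is at most $3K+2N|m_1-\ell|\le6K$ in absolute
value. The same holds for $\wt\eta_j-m_2$, so
\begin{equation}\label{e:corr}
|\wt A(i)-m_1i|\le6K,\qquad|\wt B(j)-m_2j|\le6K,\qquad i,j\in\Z .
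\end{equation}
Hence the $r$th coordinate of $M^\eps_t-\wt X^\eps_t$ is bounded in absolute
value by $6\eps K/m_r\le24h^{-6}$. This proves \eqref{e:close}.

Shifting either of the sequences $\wt\xi,\wt\eta$ preserves their joint law,
and does not change $G_\eps$, $m_1$ or $m_2$. So the left side of
\eqref{e:clock} is unchanged if $\wt X$ starts from any other point, or from
a uniform point of $\{-N,\dots,N-1\}^2$. By \eqref{e:corr} and
Lemma~\ref{L:var} with $D=6K$, it is at most
\[
\bE\bigg[\bone_{G_\eps}\frac{\eps^4}{m_1^2m_2^2}\cdot\frac{8t}{\eps^2}\,
(6K)^2m_1^2m_2\bigg]
=288\,t\,(\eps K)^2\,\bE\Big[\frac{\bone_{G_\eps}}{m_2}\Big]
\le\frac{2304\,t}{h^4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We use the environment \eqref{e:mu}. By Lemma~\ref{L:env} it has the required
invariance properties and moments.

\smallskip\noindent
(a) Every sequence tending to $0$ has a subsequence $\eps_n$ with
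$\sum_n1/h(\eps_n)<\infty$. It is therefore enough to show that along any
such $\eps_n$, for $\bP$-a.e.\ $\om$, the process $X^{\eps_n}$ converges in
law to $W$ under $P^0_\om$, in each $\calD_T$.

By Proposition~\ref{P:main} and summability, for $\bP$-a.e.\ $\om$ the events
$G_{\eps_n}$ occur for all large $n$, and
$E^0_\om(\tau^{\eps_n}_t-t)^2\to0$ for all rational $t\ge0$. Fix such an
$\om$. Since $\tau^\eps_t$ increases with $t$, we have $\tau^{\eps_n}_t\to t$
in $P^0_\om$-probability for every $t$. By \eqref{e:close}, for large $n$ the
jumps of $M^{\eps_n}$ are at most $\eps_n+2c/h(\eps_n)$, and $m_1/m_2\to1$.
In view of \eqref{e:qv}, Theorem~\ref{T:mclt} applies to $M^{\eps_n}$. Using
\eqref{e:close} again, we see that $\wt X^{\eps_n}$ converges in law to $W$
in $\calD_\infty$, and so in each $\calD_T$, as $W$ is continuous.

The walks $X$ and $\wt X$ have the same jump rates from every $x$ with
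$\|x\|_\infty<N$. We couple them so that they agree until they reach
$\{\|x\|_\infty=N\}$. Since $\eps N\ge h\to\infty$, the convergence just
proved shows that the probability of reaching this set by time $T/\eps_n^2$
tends to $0$. So with probability tending to $1$, the walk $X$ has not
exploded by that time and $X^{\eps_n}=\wt X^{\eps_n}$ on $[0,T]$. This proves
(a). It also shows that $X$ does not explode when started at $0$, and hence,
by stationarity, when started anywhere.

\smallskip\noindent
(b) Suppose that the QFCLT holds with limit $\Sigma W$. By (a), $\Sigma W$
has the law of $W$. Weak convergence in $\calD_T$ is determined by countably
many test functions, so for $\bP$-a.e.\ $\om$ the process $X^{1/n}$ converges
in law to $W$ under $P^0_\om$, in $\calD_T$ for every integer $T\ge1$. Fix
such an $\om$ for which $X$ does not explode.

Let $\sigma_n$ be the first time that the first coordinate of $X$ lies in
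$\{-n,n\}$. Let $q_n^\pm$ be the $P^0_\om$-probability that $\sigma_n<\infty$
and that this coordinate equals $\pm n$ at time $\sigma_n$. The set
\[
\Big\{w\in\calD_T:\ w_1(t)>1\text{ and }\inf_{s\le t}w_1(s)>-1
\text{ for some }t<T\Big\}
\]
is open, and its Wiener measure tends to $1/2$ as $T\to\infty$. The
portmanteau theorem gives $\liminf_nq_n^+\ge1/2$, and likewise
$\liminf_nq_n^-\ge1/2$. Since $q_n^++q_n^-\le1$, both tend to $1/2$.

By Lemma~\ref{L:mart}, $\Phi_1(X_{t\wedge\sigma_n})$ is a martingale with
values in $[A(-n),A(n)]$. Its limit as $t\to\infty$ has mean $0$, so
\[
\big|q_n^+A(n)-q_n^-|A(-n)|\big|\le(1-q_n^+-q_n^-)\big(A(n)+|A(-n)|\big).
\]
Dividing by $A(n)+|A(-n)|$ and letting $n\to\infty$, we obtain
$A(n)/|A(-n)|\to1$. This holds for $\bP$-a.e.\ $\om$, which contradicts
Lemma~\ref{L:strong}.
\end{proof}

\begin{thebibliography}{DFGW}

\bibitem[BBT1]{BBT1} M.~Barlow, K.~Burdzy and \'A.~Tim\'ar, Comparison of
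quenched and annealed invariance principles for random conductance model.
arXiv:1304.3498.

\bibitem[BBT2]{BBT2} M.~Barlow, K.~Burdzy and \'A.~Tim\'ar, Comparison of
quenched and annealed invariance principles for random conductance model:
Part II. arXiv:1312.3965.

\bibitem[BBT3]{BBT3} M.~Barlow, K.~Burdzy and \'A.~Tim\'ar, Comparison of
quenched and annealed invariance principles for random conductance model.
\emph{Probab. Theory Related Fields} \textbf{164} (2016), 741--770.

\bibitem[BZ]{BZ} M.~T.~Barlow and X.~Zheng, The random conductance model with
Cauchy tails. \emph{Ann. Appl. Probab.} \textbf{20} (2010), 869--889.

\bibitem[Bi]{Bi} M.~Biskup, Recent progress on the random conductance model.
\emph{Probab. Surv.} \textbf{8} (2011), 294--373.

\bibitem[CR]{CR} Y.~S.~Chow and H.~Robbins, On sums of independent random
variables with infinite moments and ``fair'' games. \emph{Proc. Nat. Acad.
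Sci. U.S.A.} \textbf{47} (1961), 330--335.

\bibitem[DFGW]{DFGW} A.~De~Masi, P.~A.~Ferrari, S.~Goldstein and W.~D.~Wick,
An invariance principle for reversible Markov processes. Applications to
random motions in random environments. \emph{J. Statist. Phys.} \textbf{55}
(1989), 787--855.

\bibitem[DE]{DE} J.-D.~Deuschel and H.~Elad Altman, Scaling limits of line
models in degenerate environment. arXiv:2512.01483.

\bibitem[DF]{DF} J.-D.~Deuschel and R.~Fukushima, Quenched tail estimate for
the random walk in random scenery and in random layered conductance.
arXiv:1605.02374.

\bibitem[EK]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes:
Characterization and Convergence}. Wiley, New York, 1986.

\bibitem[Fe]{Fe} W.~Feller, \emph{An Introduction to Probability Theory and
Its Applications}, Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem[GJN]{GJN} O.~Gurel-Gurevich, D.~C.~Jerison and A.~Nachmias, The
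Dirichlet problem for orthodiagonal maps. arXiv:1906.01613.

\bibitem[KV]{KV} C.~Kipnis and S.~R.~S.~Varadhan, Central limit theorem for
additive functionals of reversible Markov processes and applications to simple
exclusions. \emph{Comm. Math. Phys.} \textbf{104} (1986), 1--19.

\bibitem[Ko]{Ko} S.~M.~Kozlov, The method of averaging and walks in
inhomogeneous environments. \emph{Russian Math. Surveys} \textbf{40} (1985),
no.~2, 73--145.

\bibitem[La]{La} G.~F.~Lawler, Weak convergence of a random walk in a random
environment. \emph{Comm. Math. Phys.} \textbf{87} (1982), 81--87.

\end{thebibliography}

\end{document}
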